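\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Fb}{\mathbf F}
\newcommand{\ab}{\mathbf a}
\newcommand{\nb}{\mathbf n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\Rot}{\mathcal R}
\newcommand{\Str}{\Sigma_{\rm tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The edge of the vortex phase]{The edge of the vortex phase \\ in a three-dimensional variable magnetic field}
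\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how superconductivity disappears across the surface where a variable magnetic field reaches the second critical value, for minimizers of the full three-dimensional Ginzburg-Landau functional with large parameter $\kappa$. Where the field lines cross this surface, the vortex phase ends in a layer of width $\kappa^{-2/3}$, whose mean density is given by the Hastings-McLeod solution of the second Painlev\'e equation and by the Abrikosov ratio. Beyond the layer we find the exact exponential rate of decay, which is an Agmon distance measured along the field lines. The applied field is only required to have a $C^2$ potential, and nothing is assumed about the vortices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The functional}
We study the three-dimensional Ginzburg-Landau energy
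\begin{equation}\label{eq:E}
\mathcal E(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx+(\kappa H)^2\int_{\R^3}|\curl\Ab-\Bb_0|^2\,dx\,.
\end{equation}
The notation is the following:
\begin{itemize}
\item the sample $\Omega\subset\R^3$ is a bounded smooth domain;
\item $\kappa\geq1$ is the Ginzburg-Landau parameter and $H>0$ is the strength of the applied field;
\item $\Bb_0=\curl\Fb$ is the profile of the applied field;
\item $\psi\in H^1(\Omega;\C)$, and $\Ab-\Fb$ is a divergence free element of $\dot H^1(\R^3;\R^3)\subset L^6(\R^3;\R^3)$.
\end{itemize}
The density of superconductivity is $|\psi|^2$, and the zeros of $\psi$ are the vortices. Minimizers exist by the direct method. By a \emph{solution} we mean any critical point of $\mathcal E$, that is, a weak solution of
\begin{equation}\label{eq:GL}
\left\{\begin{array}{rll}
-(\nabla-i\kappa H\Ab)^2\psi&=\kappa^2(1-|\psi|^2)\psi&\text{in }\Omega\,,\\
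-\Delta(\Ab-\Fb)&=(\kappa H)^{-1}\,\mathbf j&\text{in }\R^3\,,\\
\nu\cdot(\nabla-i\kappa H\Ab)\psi&=0&\text{on }\partial\Omega\,,
\end{array}\right.
\end{equation}
where $\nu$ is the normal and $\mathbf j=\mathbf 1_\Omega\,{\rm Im}\big(\overline\psi(\nabla-i\kappa H\Ab)\psi\big)$. We are interested in the regime $H=b\kappa$, with $b>0$ fixed and $\kappa\to\infty$.

\subsection{The case of a constant magnetic field}
Suppose that $\Bb_0$ is a constant unit vector. For $b>1$, superconductivity can only survive near $\partial\Omega$ (see \cite{Al,FKP,Pa}). For $b<1$ it fills the sample, and the energy per unit volume is asymptotic to $\kappa^2g(b)$, where $g$ is the bulk energy of Sandier and Serfaty (see \cite{FK2,SS}). As $b$ increases to $1$, the order parameter approaches the lowest Landau level and $g(b)\sim-(1-b)^2/(2\beta)$, where $\beta$ is the optimal \emph{Abrikosov ratio} \cite{AS,FK1,FK2,KN}. Building on the Gaussian minorants of \cite{OA}, Di Fratta and Slastikov \cite{DS} recently showed that $\beta$ is the ratio of the triangular lattice (see also Cheng \cite{Ch}):
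\begin{equation}\label{eq:beta}
\beta=\sum_{m,n\in\mathbb Z}\exp\Big(-\frac{2\pi}{\sqrt3}(m^2+mn+n^2)\Big)=1.1595\ldots
\end{equation}

\subsection{The case of a variable magnetic field}
When the field varies, the vortex phase and the normal phase can coexist. We put
$$V=b|\Bb_0|-1\,,\qquad \mathcal S=\Omega\cap\{V<0\}\,,\qquad \Sigma=\Omega\cap\{V=0\}\,,\qquad\mathcal N=\Omega\cap\{V>0\}\,.$$
This coexistence has been analyzed in the planar model, which corresponds to $\Bb_0=B_0(x_1,x_2)e_3$ (see \cite{At,HK1,HK2,HK3}). Our starting point is the paper \cite{HK2} of Helffer and Kachmar. They prove that $\psi=\mathcal O(e^{-\alpha\kappa})$ on compact subsets of $\mathcal N$ for some $\alpha>0$, and that for minimizers the local means of $|\psi|^4$ tend to $-2g(b|B_0|)$ in $\mathcal S$. These results locate the two phases. They do not give the true rate of decay, and they do not describe the passage from one phase to the other.

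We answer both questions in three dimensions. This is the natural setting for a field created by external sources, since $B_0(x_1,x_2)e_3$ is curl free only when it is constant. The answers involve the direction of the field and the variation of its strength along the field lines,
$$\nb=\Bb_0/|\Bb_0|\qquad\text{and}\qquad c=\nb\cdot\nabla V\,,$$
which are defined where $\Bb_0\ne0$. In the planar model, $c$ vanishes identically.

We shall meet the Hastings-McLeod solution \cite{HM} of the second Painlev\'e equation,
\begin{equation}\label{eq:HM}
q''=tq+2q^3\,,\qquad q(t)\sim\sqrt{-t/2}\ \ (t\to-\infty)\,,\qquad q(t)\sim{\rm Ai}(t)\ \ (t\to+\infty)\,.
\end{equation}
It is known to describe the edge of a trapped Bose-Einstein condensate at rest \cite{DPS,GP,KS}. In that problem the ground state is positive and unique. In ours the layer is pierced by an unbounded number of vortex lines, and it is attached to a bulk state whose structure is unknown. Moreover, its energy is of order one, whereas the total energy is of order $\kappa^2$. Thus we can neither perturb an explicit solution nor argue from the asymptotics of the total energy.

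\subsection{Main results}
Throughout the paper we make the following assumption.
\begin{Ass}
The potential $\Fb$ belongs to $C^2(\R^3;\R^3)$, and $H=b\kappa$ with $b>0$ fixed.
\end{Ass}
The first statement needs some notation.
\begin{itemize}
\item $\Str=\{x\in\Sigma:\ c(x)\neq0\}$ is the part of $\Sigma$ that the field lines cross transversally.
\item For $x_0\in\Str$, we set $\boldsymbol\xi=\sgn(c(x_0))\,|c(x_0)|^{-1/3}\kappa^{-2/3}\,\nb(x_0)$. This vector points into $\mathcal N$.
\item For $t\in\R$, the rescaled modulus at height $t$ is
$$\Psi_t(x)=|c(x_0)|^{-1/3}\kappa^{1/3}\,|\psi(x+t\boldsymbol\xi)|\,.$$
\end{itemize}

\begin{thm}\label{thm:layer}{\bf[The transition layer]}

Let $\ell=\ell(\kappa)$ satisfy $\kappa\ell\to\infty$ and $\kappa^{2/3}\ell\to0$. The following estimates hold as $\kappa\to\infty$, uniformly for $x_0$ in compact subsets of $\Str$ and $t$ in bounded sets.
\begin{enumerate}
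\item Every solution of \eqref{eq:GL} satisfies
$$\fint_{B(x_0,\ell)}\Psi_t^2\,dx\leq\frac2\beta\,q(t)^2+o(1)\,.$$
\item Every minimizer of \eqref{eq:E} satisfies
\begin{equation}\label{eq:profile}
\fint_{B(x_0,\ell)}\Psi_t^2\,dx=\frac2\beta\,q(t)^2+o(1)\,,\qquad\fint_{B(x_0,\ell)}\Psi_t^4\,dx=\frac4\beta\,q(t)^4+o(1)\,,
\end{equation}
and
\begin{equation}\label{eq:product}
\fint_{B(x_0,\ell)}\Big|\frac{\Psi_t}{q(t)}-\frac{\Psi_0}{q(0)}\Big|^2dx=o(1)\,.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The theorem holds at every point of $\Str$, and the averaging radius may exceed the vortex spacing $\kappa^{-1}$ by an arbitrarily slowly growing factor. By \eqref{eq:product}, the modulus is the product of $q(t)$ and of a pattern that does not change along the field. By \eqref{eq:profile}, this pattern has the optimal Abrikosov ratio. We do not classify the optimal patterns, and we do not describe the layer at the points of $\Sigma\setminus\Str$.
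\end{rem}

We turn to the decay in $\mathcal N$. For $x\in\mathcal N$, let $\gamma:(s_-,s_+)\to\mathcal N$ be the maximal solution of $\gamma'=\nb(\gamma)$ with $\gamma(0)=x$. The two halves of this field line have the \emph{actions}
$$\int_{s_-}^0\sqrt{V(\gamma(s))}\,ds\qquad\text{and}\qquad\int_0^{s_+}\sqrt{V(\gamma(s))}\,ds\,.$$
\begin{itemize}
\item $d_*(x)\in(0,+\infty]$ is the smaller of the two actions.
\item $d(x)$ is the least action of a half that ends at a point of $\Omega\cap\overline{\mathcal S}$. If there is no such half, $d(x)=+\infty$.
\end{itemize}

\begin{thm}\label{thm:decay}{\bf[The exact rate of decay]}

Let $x\in\mathcal N$. Every family of solutions of \eqref{eq:GL} satisfies
\begin{equation}\label{eq:upper}
\lim_{r\to0}\,\limsup_{\kappa\to\infty}\,\frac1\kappa\log\sup_{B(x,r)}|\psi|\leq-d_*(x)\,,
\end{equation}
and every family of minimizers of \eqref{eq:E} satisfies
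\begin{equation}\label{eq:lower}
\lim_{r\to0}\,\liminf_{\kappa\to\infty}\,\frac1\kappa\log\sup_{B(x,r)}|\psi|\geq-d(x)\,.
\end{equation}
\end{thm}

\begin{rem}
The two bounds agree whenever the half of least action ends on $\Omega\cap\overline{\mathcal S}$. This is the case in a fixed neighborhood of $\Str$. If that half ends on $\partial\Omega$, surface superconductivity may contribute, and we do not determine the rate.

For example, take the curl free field $\Bb_0=(x_1,x_2,-2x_3)$, and suppose that $\Omega$ contains the ellipsoid $\{V\leq0\}$. Then $\Str$ is its boundary with two circles removed. The quantity $(x_1^2+x_2^2)|x_3|$ is constant along field lines, and the lines on which it exceeds $(\sqrt3\,b)^{-3}$ miss the ellipsoid. They pass arbitrarily close to it, and yet $d_*$ stays away from zero there. No Agmon estimate with a Riemannian distance, such as the one used for linear magnetic wells in \cite{HKRV}, can detect this discontinuity.
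\end{rem}

The last theorem covers the intermediate scales on both sides of the layer.

\begin{thm}\label{thm:match}{\bf[The two matching regions]}

Consider a family of minimizers of \eqref{eq:E}.
\begin{enumerate}
\item Let $x_\kappa$ stay in a compact subset of $\Omega$, with $V(x_\kappa)\to0$ and $\kappa^{2/3}V(x_\kappa)\to-\infty$. Then
$$\fint_{B(x_\kappa,\kappa^{-2/3})}|\psi|^2\,dx\sim\frac{|V(x_\kappa)|}\beta\qquad\text{and}\qquad\fint_{B(x_\kappa,\kappa^{-2/3})}|\psi|^4\,dx\sim\frac{V(x_\kappa)^2}\beta\,.$$
\item Let $x_0\in\Str$, and let $t=t(\kappa)\to+\infty$ with $t=o(\kappa^{2/3})$. Then
$$\lim_{r\to0}\,\limsup_{\kappa\to\infty}\,\Big|\,t^{-3/2}\log\sup_{B(x_0,rt|\boldsymbol\xi|)}\Psi_t+\frac23\,\Big|=0\,.$$
\end{enumerate}
\end{thm}

Section~\ref{sec:pre} contains preliminary material. In Section~\ref{sec:blow} we derive a limit problem in the lowest Landau level and a pointwise bound on $\psi$. Theorem~\ref{thm:decay} is proved in Section~\ref{sec:dec}; its lower bound comes from the gap between the first two Landau levels. Theorem~\ref{thm:layer} is proved in Section~\ref{sec:layer}, by means of a monotonicity formula that removes the influence of the unknown bulk state. Section~\ref{sec:match} gives the proof of Theorem~\ref{thm:match}.

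Constants $C$ never depend on $\kappa$ or on the solution. We pass to subsequences without changing the notation, and $V_\pm=\max(\pm V,0)$.

\section{Preliminaries}\label{sec:pre}

\subsection{The lowest Landau level}
Points of $\R^3$ are written $Y=(y,z)$, and $\zeta=y_1+iy_2$. Let $\Ab_0=\frac12(-y_2,y_1,0)$. For a locally Lipschitz potential $\ab$, put
$$\DD_\ab=(\partial_1-ia_1)+i(\partial_2-ia_2)\,.$$
Then
\begin{equation}\label{eq:factor}
-(\nabla-i\ab)^2=\DD_\ab^*\DD_\ab+(\partial_1a_2-\partial_2a_1)-(\partial_z-ia_3)^2\,.
\end{equation}
We denote by $\LL$ the space of bounded solutions of $\DD_{\Ab_0}w=0$ on $\R^2$, with the supremum norm. Its elements are entire functions of $\zeta$ multiplied by $e^{-|\zeta|^2/4}$. The projector $\Pi$ on the lowest Landau level has the Hermitian kernel
$$\Pi(y,y')=\frac1{2\pi}\exp\Big(\frac{\zeta\overline{\zeta'}}2-\frac{|\zeta|^2+|\zeta'|^2}4\Big)\,,\qquad|\Pi(y,y')|=\frac1{2\pi}e^{-|y-y'|^2/4}\,.$$
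It maps $L^\infty(\R^2)$ boundedly onto $\LL$ and is the identity on $\LL$. For $R\geq1$, let $D_R=\{|y|<R\}$, and let $\av{\cdot}_R$ be the mean over $D_R$. The bound on the kernel gives, for $w\in\LL$,
\begin{equation}\label{eq:cut}
\big|\Pi(\mathbf 1_{D_R}w)-\mathbf 1_{D_R}w\big|(y)\leq2\|w\|_\infty\,e^{-(|y|-R)^2/4}\,.
\end{equation}
The integral of the right side is at most $CR\|w\|_\infty$.

We use the following result of \cite[Sec.~1.2 and Thm.~8.1]{DS}, stated here after a dilation.

\begin{thm}\label{thm:DS}
Let $\beta$ be the number in \eqref{eq:beta}.
\begin{enumerate}
\item There is $w_\triangle\in\LL$, with doubly periodic modulus, such that $|w_\triangle|^2$ has mean $1$ and $|w_\triangle|^4$ has mean $\beta$.
\item Let $Q_r=(-r/2,r/2)^2$. The infimum of $\fint_{Q_r}|w|^4$, over the solutions of $\DD_{\Ab_0}w=0$ in $Q_r$ with $\fint_{Q_r}|w|^2=1$, tends to $\beta$ as $r\to\infty$.
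\end{enumerate}
\end{thm}

By magnetic translations, Item (2) applies to squares with any center. We pack $D_R$ with squares of side $\sqrt R$ and use Jensen's inequality. This gives a function $\varepsilon(R)$, tending to $0$ at infinity, such that
\begin{equation}\label{eq:Abr}
\av{|w|^4}_R\geq\beta\av{|w|^2}_R^2-\varepsilon(R)\|w\|_\infty^4\qquad\text{for all }w\in\LL\,.
\end{equation}

\subsection{The magnetic Laplacian}

\begin{lem}\label{lem:Liou}
Let $\mu\geq1$ and $p\in\R$. Suppose that $-(\nabla-i\mu\Ab_0)^2w=w$ in $\R^3$, and that $|w|\leq Ce^{pz+C|y|}$.
\begin{enumerate}
\item If $w\not\equiv0$, then $p^2=(2n+1)\mu-1$ for some integer $n\geq0$.
\item If $\mu=1$ and $w$ is bounded, then $w$ is independent of $z$ and belongs to $\LL$.
\end{enumerate}
\end{lem}
\begin{proof}
The space of polynomials multiplied by $e^{-\mu|y|^2/4}$ has a basis of eigenfunctions $\phi$ of the planar Landau Hamiltonian, with eigenvalues $(2n+1)\mu$. A function of exponential growth that is orthogonal to all of them vanishes: the Fourier transform of its product with the Gaussian is entire and has zero Taylor series.

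The function $k(z)=\int\overline\phi\,w(\cdot,z)\,dy$ satisfies $k''=((2n+1)\mu-1)k$ and $|k|\leq Ce^{pz}$ on $\R$. Hence $k=0$ unless $p^2=(2n+1)\mu-1$, which proves (1). In case (2), $k$ is constant for $n=0$ and zero for $n\geq1$. So $w(\cdot,z)-\Pi w(\cdot,0)$ is orthogonal to every $\phi$.
\end{proof}

\subsection{The induced magnetic field}
Every solution satisfies $|\psi|\leq1$ (cf. \cite[Prop.~10.3.1]{FH1}, whose proof uses only the equation and the boundary condition for $\psi$).

\begin{lem}\label{lem:A}
For every solution and every $x\in\Omega$ with $\dist(x,\partial\Omega)\geq2/\kappa$,
\begin{equation}\label{eq:grad}
|(\nabla-i\kappa H\Ab)\psi(x)|\leq C\kappa\sup_{B(x,1/\kappa)}|\psi|\qquad\text{and}\qquad|\nabla(\Ab-\Fb)(x)|\leq\frac C\kappa\,.
\end{equation}
\end{lem}
\begin{proof}
Test the first equation of \eqref{eq:GL} with $\chi^2\psi$, where $\chi$ is a cut-off at scale $1/\kappa$. Since $|\psi|\leq1$, the mean of $|\mathbf j|^2$ on any ball of $\R^3$ of radius $1/\kappa$ is at most $C\kappa^2$. The second equation gives
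\begin{equation}\label{eq:BS}
|\nabla(\Ab-\Fb)(x)|\leq C\kappa^{-2}\int_\Omega\frac{|\mathbf j(x')|}{|x-x'|^2}\,dx'\,.
\end{equation}
Summing over cubes of side $1/\kappa$, we see that the region $|x-x'|\geq1/\kappa$ contributes at most $C/\kappa$. By the Hardy-Littlewood-Sobolev inequality, the remaining contribution has $L^6$ mean at most $C\kappa^{-2}$ on every ball of radius $1/\kappa$.

Suppose that $B(x,1/\kappa)\subset\Omega$. By Morrey's inequality, the potential $b\kappa(\Ab(x+Y/\kappa)-\Ab(x))$ is bounded on $\{|Y|<1\}$. Its divergence is bounded too, because ${\rm div}\,\Ab={\rm div}\,\Fb$. After rescaling and a linear change of gauge, $\psi$ therefore solves a homogeneous linear equation with principal part $\Delta$ and bounded coefficients. Interior $W^{2,p}$ estimates give the first bound in \eqref{eq:grad} at $x$. In particular $|\mathbf j|\leq C\kappa$ at distance at least $1/\kappa$ from $\partial\Omega$. Returning to \eqref{eq:BS}, we get the second bound.
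\end{proof}

\subsection{A local gauge}\label{ss:gauge}
Let $x$ belong to a fixed compact subset of $\Omega$, and let $\Rot\in SO(3)$. For $|Y|\leq r_0\kappa$, with $r_0$ small and fixed, put $\mathbf m(Y)=b\Rot^{-1}\Bb_0(x+\Rot Y/\kappa)$ and $\ab=\ab'+\ab''$, where
\begin{align*}
\ab'(Y)&=\int_0^1\big(-sm_3y_2\,,\ sm_3y_1\,,\ m_1y_2-m_2y_1\big)\,ds\qquad\text{with }m_j=m_j(sy,z)\,,\\
\ab''(Y)&=b\kappa\,\Rot^{-1}\big[(\Ab-\Fb)(x+\Rot Y/\kappa)-(\Ab-\Fb)(x)\big]\,.
\end{align*}
Since ${\rm div}\,\mathbf m=0$, the homotopy formula gives $\curl\ab'=\mathbf m$. By Lemma~\ref{lem:A}, for large $\kappa$,
\begin{equation}\label{eq:a2}
|\nabla\ab''|\leq C/\kappa\,,\qquad|\ab''(Y)|\leq C|Y|/\kappa\,.
\end{equation}
The potential $\ab$ is gauge equivalent to $b\kappa\Rot^{-1}\Ab(x+\Rot Y/\kappa)$. We thus obtain a function $v$, which we call the \emph{rescaling of $\psi$ at $(x,\Rot)$}, such that
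\begin{equation}\label{eq:v}
|v(Y)|=|\psi(x+\Rot Y/\kappa)|\,,\qquad-(\nabla-i\ab)^2v=(1-|v|^2)v\,.
\end{equation}
If $(\psi,\Ab)$ is a minimizer, we may compare $v$ with $v+\phi$ while keeping $\Ab$ fixed. Using \eqref{eq:v}, we find
\begin{equation}\label{eq:min}
\int\Big(|(\nabla-i\ab)\phi|^2+(|v|^2-1)|\phi|^2+\frac12\big(|v+\phi|^2-|v|^2\big)^2\Big)dY\geq0
\end{equation}
for all Lipschitz $\phi$ with compact support in $\{|Y|<r_0\kappa\}$.

\begin{lem}\label{lem:comp}
Let $\kappa\to\infty$, and let $v_\kappa$ be rescalings of solutions at $(x_\kappa,\Rot_\kappa)$, where $x_\kappa$ stays in a compact subset of $\Omega$ and $b\Rot_\kappa^{-1}\Bb_0(x_\kappa)\to\mu e_3$. Suppose that $M_\kappa>0$, that $M_\kappa\to M_\infty<\infty$, and that $v_\kappa/M_\kappa$ is locally bounded. Then a subsequence of $v_\kappa/M_\kappa$ converges in $C^1_{\rm loc}(\R^3)$ to a solution of
\begin{equation}\label{eq:w}
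-(\nabla-i\mu\Ab_0)^2w=(1-M_\infty^2|w|^2)w\,.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:a2} and $|\nabla\mathbf m|\leq C/\kappa$, we have $\ab\to\mu\Ab_0$ in $W^{1,\infty}_{\rm loc}$. It remains to apply interior $W^{2,p}$ estimates to \eqref{eq:v}.
\end{proof}

\section{The limit problem and a pointwise bound}\label{sec:blow}

\subsection{The limit problem}
Given an affine function $W(t)$ and $\tau\in[0,1]$, consider the equation
\begin{equation}\label{eq:lim}
\partial_t^2u=W(t)u+\tau\,\Pi(|u|^2u)\,,\qquad u(t):=u(\cdot,t)\in\LL\,.
\end{equation}
Solutions are understood to be continuous on $\R^2\times\R$ and $C^2$ in $t$, with $\|u(t)\|_\infty$ locally bounded. By the equation and interpolation, $\|\partial_t^2u(t)\|_\infty$ and $\|\partial_tu(t)\|_\infty$ are locally bounded as well. When $\tau=1$, we put
$$\mathfrak e(u)=|\partial_tu|^2+W|u|^2+\tfrac12|u|^4\,.$$
We then call a solution \emph{minimal} if
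\begin{equation}\label{eq:minimal}
\int_{\R^3}\big(\mathfrak e(u+\phi)-\mathfrak e(u)\big)\,dy\,dt\geq0
\end{equation}
for every continuous, piecewise $C^1$, compactly supported map $\phi:\R\to\LL$ such that $|\phi|+|\partial_t\phi|\leq Ce^{-|y|}$.

\subsection{An anisotropic blow-up}
Consider a sequence of solutions with $\kappa\to\infty$, points $x_\kappa$ in a compact subset of $\Omega$, rotations $\Rot_\kappa$, and numbers $0<M\leq\delta$ depending on $\kappa$. We assume that
\begin{gather}
\delta\to0\,,\qquad\kappa^{-1}=\mathcal O(\delta^3)\,,\qquad b\Bb_0(x_\kappa)-\Rot_\kappa e_3=\mathcal O(\delta^2)\,,\label{eq:H1}\\
\frac{V(x_\kappa)}{\delta^2}\to\alpha_0\,,\qquad\frac{c(x_\kappa)}{\kappa\delta^3}\to\alpha_1\,,\qquad\tau_\kappa:=\frac{M^2}{\delta^2}\to\tau\,.\label{eq:H2}
\end{gather}
Let $v_\kappa$ be the rescaling at $(x_\kappa,\Rot_\kappa)$, and set
$$u_\kappa(y,t)=M^{-1}v_\kappa(y,t/\delta)\,,\qquad\mathcal C_T=\{|y|\leq2/\delta\,,\ |t|\leq T\}\,.$$

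\begin{prop}\label{prop:blow}
Suppose that there is a continuous function $L$ such that, for each $T$, we have $|u_\kappa(y,t)|\leq L(t)$ on $\mathcal C_T$ for large $\kappa$. Then a subsequence of $u_\kappa$ converges locally uniformly to a solution $u$ of \eqref{eq:lim}, with $W=\alpha_0+\alpha_1t$ and $|u|\leq L$. If the solutions are minimizers and $M=\delta$, then $u$ is minimal.
\end{prop}
\begin{proof}
We fix $T$ and let the constants depend on it. In the original variables, $\mathcal C_T$ has diameter $\mathcal O((\kappa\delta)^{-1})=\mathcal O(\delta^2)$. So $\mathbf m=e_3+\mathcal O(\delta^2)$ there, and with \eqref{eq:a2} we get
\begin{equation}\label{eq:aA}
|\ab-\Ab_0|\leq C\delta^2(1+|y|)\qquad\text{on }\mathcal C_T\,.
\end{equation}
Here and below $\ab$ is evaluated at $(y,t/\delta)$. The function $W_\kappa=\delta^{-2}(\partial_1a_2-\partial_2a_1-1)$ is bounded on $\mathcal C_T$. Since $\nabla\Bb_0$ is continuous and $c=b\,\nb\cdot(\nb\cdot\nabla)\Bb_0$, we have, for bounded $y$,
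$$m_3(y,t/\delta)=1+V(x_\kappa)+\frac{c(x_\kappa)}{\kappa\delta}\,t+o(\delta^2)\,.$$
Hence $W_\kappa\to W$ in $L^\infty_{\rm loc}$. With $\nabla_t=\partial_t-i\delta^{-1}a_3$, equations \eqref{eq:factor} and \eqref{eq:v} give
\begin{equation}\label{eq:uk}
\delta^{-2}\DD_\ab^*\DD_\ab u_\kappa-\nabla_t^2u_\kappa+(W_\kappa+\tau_\kappa|u_\kappa|^2)u_\kappa=0\,.
\end{equation}
Let $\chi(y)=\chi_0(\delta y)$, where $\chi_0$ is a smooth cut-off supported in $\{|y|<1\}$ and equal to $1$ on $\{|y|\leq1/2\}$. If $\phi\in\LL$ and $|\phi|\leq Ce^{-|y|}$, then \eqref{eq:aA} yields
\begin{equation}\label{eq:test}
|\DD_\ab(\chi\phi)|+|a_3\chi\phi|\leq C\delta^2e^{-|y|/2}\qquad\text{for }|t|\leq T\,.
\end{equation}

{\bf Step 1.} {\it Reduction to the lowest Landau level.}
We claim that
\begin{equation}\label{eq:small}
|\DD_\ab u_\kappa|+\delta|\nabla_tu_\kappa|\to0\qquad\text{uniformly on }\{|y|\leq1/\delta\,,\ |t|\leq T\}\,.
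\end{equation}
Take any sequence of points of this set, and rescale $\psi$ at the corresponding points of $\Omega$, with the same rotations. Divided by $M$, these rescalings are uniformly bounded on balls of radius $1/\delta$. By Lemma~\ref{lem:comp} and Lemma~\ref{lem:Liou}(2), their limits are independent of $z$ and belong to $\LL$. The quantity in \eqref{eq:small} is gauge invariant, so the claim follows.

Put $p_\kappa=\Pi(\chi u_\kappa)$. If $|t_\kappa|\leq T$, the functions $u_\kappa(\cdot,t_\kappa)$ are locally equi-Lipschitz by \eqref{eq:grad}. Their limits belong to $\LL$ by \eqref{eq:aA} and \eqref{eq:small}, and so are fixed by $\Pi$. Dominated convergence then shows that $u_\kappa-p_\kappa\to0$ locally uniformly.

{\bf Step 2.} {\it Compactness along the field.}
Put $P_\kappa=\Pi(\chi\nabla_tu_\kappa)$. By \eqref{eq:aA}, $\partial_tp_\kappa=P_\kappa+\mathcal O(\delta)$ locally. We test \eqref{eq:uk} with $\theta(t)\chi(y)\Pi(y,y_0)$, where $y_0$ stays bounded and $\theta\in C_c^\infty(-T,T)$. By \eqref{eq:test} and \eqref{eq:small}, the first term of \eqref{eq:uk} contributes $o(1)\|\theta\|_{L^1}$. So does the term in which $\delta^{-1}a_3$ multiplies the test function. Therefore
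$$\partial_tP_\kappa=\Pi\big(\chi(W_\kappa+\tau_\kappa|u_\kappa|^2)u_\kappa\big)+o(1)\qquad\text{in }L^\infty_{\rm loc}\,.$$
Thus $\partial_tP_\kappa$ is locally bounded. The integrals of $P_\kappa$ in $t$ are locally bounded because $p_\kappa$ is, so $P_\kappa$ is locally bounded. It follows that $p_\kappa$ is locally equi-Lipschitz in $(y,t)$. Along a subsequence, $p_\kappa$ and $u_\kappa$ converge locally uniformly to the same limit $u$. Dominated convergence gives \eqref{eq:lim}.

{\bf Step 3.} {\it Minimality.}
Let $M=\delta$ and let $\phi$ be as in \eqref{eq:minimal}. Insert $\delta\chi(y)\phi(y,\delta z)$ into \eqref{eq:min}, use \eqref{eq:factor} and divide by $\delta^3$. By \eqref{eq:test}, the term $\delta^{-2}\int|\DD_\ab(\chi\phi)|^2\,dy\,dt$ tends to zero. We obtain
$$\int\Big(|\partial_t\phi|^2+(W+|u|^2)|\phi|^2+\frac12\big(|u+\phi|^2-|u|^2\big)^2\Big)dy\,dt\geq0\,.$$
Since $\Pi\phi=\phi$, equation \eqref{eq:lim} gives $\int\big(\partial_t\overline\phi\,\partial_tu+(W+|u|^2)\overline\phi u\big)\,dy\,dt=0$. Adding twice the real part of this identity, we get \eqref{eq:minimal}.
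\end{proof}

\subsection{A pointwise bound}
For constant fields, blow-up arguments were used in \cite{FH2,FK1} to bound $\psi$ near the second critical field. Here we choose the blow-up point by a doubling argument, in the spirit of \cite{PQS}.

\begin{prop}\label{prop:bound}
For every compact set $K\subset\Omega$ there is $C$ such that all solutions satisfy
$$|\psi|^2\leq C\big(V_-+\kappa^{-2/3}\big)\qquad\text{on }K\,.$$
\end{prop}
\begin{proof}
Otherwise there are solutions and points $x'_\kappa\in K$ with $V_-(x'_\kappa)+\kappa^{-2/3}=o(|\psi(x'_\kappa)|^2)$. As $|\psi|\leq1$, we have $\kappa\to\infty$. Let $x_\kappa$ maximize $(\kappa^{-2/3}-|x-x'_\kappa|)\,|\psi(x)|$ on $B(x'_\kappa,\kappa^{-2/3})$, and put
$$M=|\psi(x_\kappa)|\,,\qquad s=\tfrac12\big(\kappa^{-2/3}-|x_\kappa-x'_\kappa|\big)\,,\qquad\delta^2=M^2+V_+(x_\kappa)\,.$$
Then $M\geq|\psi(x'_\kappa)|$ and
$$|\psi|\leq2M\text{ on }B(x_\kappa,s)\,,\qquad\kappa sM\to\infty\,,\qquad V_-(x_\kappa)+\kappa^{-2/3}=o(M^2)\,.$$
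In particular $\Bb_0(x_\kappa)\neq0$ for large $\kappa$, and we choose $\Rot_\kappa$ with $\Rot_\kappa e_3=\nb(x_\kappa)$. Along a subsequence, one of the following cases occurs.

{\bf Case 1.} {\it $\delta$ has a positive limit.}
Lemma~\ref{lem:comp} gives a solution of \eqref{eq:w} with $|w|\leq2$, $|w(0)|=1$, $\mu\geq1$ and $\mu-1+M_\infty^2>0$. Testing with $\theta^4w$, where $\theta\in C_c^\infty(\R^3;\R)$, and using \eqref{eq:factor}, we find
$$\Big(\frac{\mu-1}4+M_\infty^2\Big)\int\theta^4|w|^4\leq4\int\theta^2|\nabla\theta|^2|w|^2\,.$$
Hence $\int\theta^4|w|^4\leq C\int|\nabla\theta|^4$. For a cut-off at scale $R$, the right side is $\mathcal O(R^{-1})$. So $w=0$, a contradiction.

{\bf Case 2.} {\it $\delta\to0$.}
Proposition~\ref{prop:blow} applies with $L=2$, $\alpha_1=0$ and $\alpha_0=1-\tau$. It gives a bounded solution $u$ of \eqref{eq:lim} with $|u(0,0)|=1$. Let $\varrho(y)=e^{-\eta|y|}$, with $0<\eta\leq1$. We have
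$$|\varrho(y)-\varrho(y')|\leq\eta|y-y'|e^{|y-y'|}\min(\varrho(y),\varrho(y'))\,.$$
Since $\Pi u=u$ and $|u(y)|^3|u(y')|\leq|u(y)|^4+|u(y')|^4$, the bound on the kernel of $\Pi$ gives, for each $t$,
$$\int|\Pi(\varrho u)-\varrho u|\,|u|^3\,dy\leq C\eta\int\varrho|u|^4\,dy\,.$$
For small $\eta$, the function $N(t)=\int\varrho|u|^2\,dy$ therefore satisfies
$$\frac12N''\geq(1-\tau)N+\tau\,{\rm Re}\int\overline{\Pi(\varrho u)}\,|u|^2u\,dy\geq(1-\tau)N+\frac\tau2\int\varrho|u|^4\,dy\,.$$
Being bounded and convex on $\R$, $N$ is constant. Thus $u=0$, again a contradiction.
\end{proof}

\section{Exponential decay}\label{sec:dec}

We use the logarithmic transformation and the relaxed limits of the theory of viscosity solutions \cite{BP,EI}. Our equation has no comparison principle, and Lemma~\ref{lem:Liou} will take its place.

For a sequence of upper semicontinuous functions $U_\kappa$, locally uniformly bounded above, the \emph{upper relaxed limit} is
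$$U(x)=\limsup_{\kappa\to\infty,\ x'\to x}U_\kappa(x')\,.$$
It is upper semicontinuous. We say that a $C^1$ function $\varphi$ \emph{touches} $U$ at $x$ if $U(x)>-\infty$ and $U-\varphi$ has a local maximum at $x$. Adding $|\cdot-x|^2$ to $\varphi$ makes the maximum strict without changing $\nabla\varphi(x)$. Then, along a subsequence,
\begin{equation}\label{eq:touch}
U_\kappa-\varphi\ \text{ has a finite maximum over a fixed ball }\overline{B(x,r)}\text{ at a point }x_\kappa\to x\,.
\end{equation}
To see this, choose a subsequence along which the upper limit $U(x)$ is attained. Every cluster point of the maximum points then maximizes $U-\varphi$.

\subsection{Propagation along field lines}

\begin{lem}\label{lem:line}
Let $O\subset\R^3$ be open, $\nb$ a $C^1$ unit vector field on $O$, and $\omega\geq0$ a continuous function on $O$. Let $U:O\to[-\infty,0]$ be upper semicontinuous. Assume that, whenever $\varphi$ touches $U$ at $x$, the number $p=\nb\cdot\nabla\varphi(x)$ satisfies
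\begin{equation}\label{eq:gap}
p^2=\omega(x)^2\qquad\text{or}\qquad p^2\geq\omega(x)^2+2\,.
\end{equation}
Let $\gamma:[s_1,s_2]\to O$ be an integral curve of $\nb$ or of $-\nb$.
\begin{enumerate}
\item If $\omega>0$ on $\gamma$, then $U(\gamma(s))\leq-\min\big(\int_{s_1}^s\omega\circ\gamma\,,\int_s^{s_2}\omega\circ\gamma\big)$ for $s\in[s_1,s_2]$.
\item If $U(\gamma(s_1))=0$, then $U(\gamma(s_2))\geq-\int_{s_1}^{s_2}\omega\circ\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Extend $\gamma$ slightly at both ends, and put $f=U\circ\gamma$. We first show that, if $\varphi_0$ touches $f$ at $s_0$, then \eqref{eq:gap} holds at $\gamma(s_0)$ with $p=\varphi_0'(s_0)$. We may assume that the maximum is strict. Near $\gamma(s_0)$ there are $C^1$ coordinates $(s,y)$ in which $\pm\nb=\partial_s$ and $\gamma(s)=(s,0)$. On a small closed box, the function $U-\varphi_0(s)-k|y|^2$ has a finite maximum at a point that tends to $(s_0,0)$ as $k\to\infty$. We apply \eqref{eq:gap} at this point and let $k\to\infty$.

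(1) Fix $s$, and take $\varphi_0(s')=\big(\eta^2+(\int_s^{s'}\omega\circ\gamma)^2\big)^{1/2}$ with $\eta>0$. Since $|\varphi_0'|<\omega\circ\gamma$, this function touches $f$ nowhere. So $f(s)-\eta\leq\max_{j=1,2}(f-\varphi_0)(s_j)$. We use $f\leq0$ and let $\eta\to0$.

(2) Take $\varphi_0(s)=-\int_{s_1}^s(\omega\circ\gamma+\eta)$. For small $\eta>0$ we have $\omega^2<(\varphi_0')^2<\omega^2+2$ along $\gamma$, so $\varphi_0$ touches $f$ nowhere. The function $f-\varphi_0$ vanishes at $s_1$ and is negative to the left of $s_1$. If it were negative at $s_2$, it would have a finite interior maximum. Hence $f(s_2)\geq\varphi_0(s_2)$, and we let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decay}}
Take any sequence of solutions with $\kappa\to\infty$, and let $U\leq0$ be the upper relaxed limit of $\kappa^{-1}\log|\psi|$.

{\bf Step 1.} {\it The possible slopes.}
Suppose that $\varphi$ touches $U$ at a point $x\in\Omega$ with $V(x)\geq0$. Take $x_\kappa$ as in \eqref{eq:touch}, and put $M_\kappa=|\psi(x_\kappa)|>0$. By Proposition~\ref{prop:bound}, $M_\kappa\to0$. Let $v_\kappa$ be the rescaling at $(x_\kappa,\Rot)$, where $\Rot e_3=\nb(x)$. Then
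$$M_\kappa^{-1}|v_\kappa(Y)|\leq\exp\big(\kappa\varphi(x_\kappa+\Rot Y/\kappa)-\kappa\varphi(x_\kappa)\big)\,,$$
and the right side tends locally uniformly to $\exp(\nabla\varphi(x)\cdot\Rot Y)$. Lemma~\ref{lem:comp} gives a limit $w$ with $|w(0)|=1$. It satisfies the hypotheses of Lemma~\ref{lem:Liou}, with $\mu=1+V(x)$ and $p=\nb\cdot\nabla\varphi(x)$. Thus $p^2=V(x)+2n\mu$ for some $n\geq0$, and \eqref{eq:gap} holds at $x$ with $\omega=\sqrt{V_+}$.

{\bf Step 2.} {\it The upper bound.}
Lemma~\ref{lem:line}(1), with $O=\mathcal N$, gives $U\leq-d_*$. For a given family and a given $x$, we can choose the sequence so that $U(x)$ equals the left side of \eqref{eq:upper}. This proves \eqref{eq:upper}.

{\bf Step 3.} {\it The lower bound.}
Suppose now that the solutions are minimizers. Let $x\in\mathcal S$, and choose $\Rot$ with $b\Bb_0(x)=\mu\Rot e_3$, where $0\leq\mu<1$. The spectrum of $-(\nabla-i\mu\Ab_0)^2$ starts at $\mu$, so there is $\phi\in C_c^\infty(\R^3)$ with
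$$\int\Big(|(\nabla-i\mu\Ab_0)\phi|^2-|\phi|^2+\frac12|\phi|^4\Big)dY<0\,.$$
By \eqref{eq:min}, the rescalings at $(x,\Rot)$ cannot tend to zero uniformly on the support of $\phi$. Hence $U=0$ on $\mathcal S$, and by semicontinuity on $\Omega\cap\overline{\mathcal S}$. If $\varphi$ touches $U$ at a point of $\mathcal S$, then $\nabla\varphi=0$ there, and \eqref{eq:gap} holds again.

We can therefore apply Lemma~\ref{lem:line}(2) in $O=\Omega\cap\{\Bb_0\neq0\}$. It gives $U\geq-d$ on $\mathcal N$. For fixed $r$, we use this for a sequence that attains the lower limit in \eqref{eq:lower}. This proves \eqref{eq:lower}.\qed

\section{The transition layer}\label{sec:layer}

\subsection{Comparison of mean energies}
Let $u$ be a minimal solution of \eqref{eq:lim}. Let $\tilde u:[t_0,t_1]\to\LL$ be continuous, piecewise $C^1$, and equal to $u$ at both ends. In \eqref{eq:minimal} we take $\phi=\Pi(\mathbf 1_{D_R}(\tilde u-u))$ on $[t_0,t_1]$, and $\phi=0$ elsewhere. Applying \eqref{eq:cut} to $\tilde u-u$ and to its $t$-derivative, we obtain
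\begin{equation}\label{eq:compare}
\int_{t_0}^{t_1}\av{\mathfrak e(u)}_R\,dt\leq\int_{t_0}^{t_1}\av{\mathfrak e(\tilde u)}_R\,dt+\frac CR\,.
\end{equation}
Here $C$ depends only on $W$, $t_0$, $t_1$, and bounds for $u$, $\tilde u$ and their $t$-derivatives.

Suppose that $h>0$ solves $h''=Wh+\beta h^3$. We divide by $h$, as Lassoued and Mironescu do in \cite{LM}. A direct computation gives
\begin{equation}\label{eq:split}
\mathfrak e(hw)=h^2|\partial_tw|^2+\frac{h^4}2G(w)-\frac\beta2h^4+\partial_t\big(hh'|w|^2\big)\,,\qquad G(w)=|w|^4-2\beta|w|^2+\beta\,.
\end{equation}
The function $G$ changes sign, but \eqref{eq:Abr} shows that, for $w\in\LL$,
\begin{equation}\label{eq:G}
\av{G(w)}_R\geq\beta\big(\av{|w|^2}_R-1\big)^2-\varepsilon(R)\|w\|_\infty^4\,.
\end{equation}

\subsection{A Liouville theorem}
We now take $W(t)=t$, $\tau=1$ and $h=\sqrt{2/\beta}\,q$. The function $q$ is positive and decreasing \cite{HM}. By \eqref{eq:HM} and interpolation, $|h'|\leq C(1+|t|)^{3/2}$, and $h$ and $h'$ decay faster than any power at $+\infty$.

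\begin{thm}\label{thm:Liou}
Fix $C_0$, and consider the solutions of \eqref{eq:lim} such that $|u|^2\leq C_0(1+|t|)$. Put $w=u/h$. As $R\to\infty$, uniformly in $u$ and for bounded $t$:
\begin{enumerate}
\item $\av{|w(t)|^2}_R\leq1+o(1)$;
\item if $u$ is minimal, then $\av{|w(t)|^2}_R\to1$, $\av{|w(t)|^4}_R\to\beta$ and $\av{|w(t)-w(0)|^2}_R\to0$.
\end{enumerate}
\end{thm}
\begin{proof}
It is enough to treat a subsequence of an arbitrary sequence $(u_j,R_j)$ with $R_j\to\infty$. We omit the index on $u_j$. The equation gives $|\partial_tu|+|\partial_t^2u|\leq C(1+|t|)^{3/2}$. Hence the means over $D_{R_j}$ of $|u|^2$, $\partial_t|u|^2$, $|\partial_tu|^2$ and $|u|^4$ are locally equi-Lipschitz in $t$. We may assume that they converge locally uniformly, and we write $\av\cdot$ for the limits of the means.

{\bf Step 1.} {\it The upper bound.}
Let $f=\av{|u|^2}^{1/2}$. By the symmetry of $\Pi$ and \eqref{eq:cut}, $\av{\overline u\,\Pi(|u|^2u)}=\av{|u|^4}$. Thus $f^2$ is $C^2$ and
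$$\tfrac12(f^2)''=\av{|\partial_tu|^2}+tf^2+\av{|u|^4}\,.$$
Where $f>0$, the Cauchy-Schwarz inequality gives $(f')^2\leq\av{|\partial_tu|^2}$. With \eqref{eq:Abr} we deduce $f''\geq tf+\beta f^3$. So the Wronskian $J=hf'-fh'=h^2(f/h)'$ satisfies
$$J'\geq\beta fh\,(f^2-h^2)\,.$$
Suppose that $f(t_0)>h(t_0)$. If $J(t_0)\geq0$, then $f/h$ and $J$ are strictly increasing on $[t_0,\infty)$. This is impossible, because $J\to0$ at $+\infty$. If $J(t_0)<0$, then $f/h\geq f(t_0)/h(t_0)>1$ on $(-\infty,t_0]$. Hence $-J(t)$ is at least a positive multiple of $\int_t^{t_0}h^4$, which grows like $|t|^3$. This contradicts $|J|\leq C(1+|t|)^2$. Therefore $f\leq h$, which proves (1).

{\bf Step 2.} {\it The excess energy.}
From now on the solutions are minimal. Put
$$Z(t)=h^2\av{|\partial_tw|^2}+\frac{h^4}2\av{G(w)}\,,\qquad E(t)=\int_t^\infty Z\,,\qquad I(t)=\int_t^\infty h^4\,.$$
The function $Z$ is continuous, and both of its terms are nonnegative by \eqref{eq:G}.

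Fix $t_0$. Let $\tilde w=\tilde w_j:[t_0,\infty)\to\LL$ be continuous and piecewise $C^1$, with $\tilde w(t_0)=w(t_0)$. Suppose that $\tilde w$ and $\partial_t\tilde w$ are bounded uniformly in $t$ and $j$. For large $T$, we define $\tilde u=h\tilde w$ on $[t_0,T]$, and we let $\tilde u$ be affine on $[T,T+1]$, with $\tilde u(T+1)=u(T+1)$. On this last interval,
$$\mathfrak e(u)\geq0\qquad\text{and}\qquad\mathfrak e(\tilde u)\leq CT\big(h(T)^2+|u(T+1)|^2\big)\,.$$
By Step 1, the limit of the mean of the last expression is at most $CTh(T)^2$. Now use \eqref{eq:compare} on $[t_0,T+1]$ and \eqref{eq:split} on $[t_0,T]$. The boundary terms at $t_0$ cancel, and the limits of those at $T$ are $\mathcal O(|hh'|(T))$. We conclude that
\begin{equation}\label{eq:excess}
E(t_0)\leq\limsup_{T\to\infty}\,\limsup_{j\to\infty}\int_{t_0}^T\Big\langle h^2|\partial_t\tilde w|^2+\frac{h^4}2G(\tilde w)\Big\rangle_{R_j}dt\,.
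\end{equation}

{\bf Step 3.} {\it A monotonicity formula.}
We freeze the vortex pattern at height $t_0$, that is, we take $\tilde w(t)=w(t_0)$ for all $t\geq t_0$. Then \eqref{eq:excess} gives
$$E(t_0)\leq\frac12I(t_0)\av{G(w(t_0))}\leq\frac{I(t_0)Z(t_0)}{h(t_0)^4}\,.$$
So $E$ is finite, and
\begin{equation}\label{eq:mono}
\Big(\frac EI\Big)'=\frac{Eh^4-IZ}{I^2}\leq0\qquad\text{on }\R\,.
\end{equation}

{\bf Step 4.} {\it Comparison with the triangular lattice.}
For $t_0\leq-2$, the norm $\|w(t_0)\|_\infty$ is bounded independently of $t_0$ and $j$. Let $\tilde w$ go affinely from $w(t_0)$ to $w_\triangle$ on $[t_0,t_0+1]$, and let it stay equal to $w_\triangle$ afterwards. Since $\av{G(w_\triangle)}=0$, \eqref{eq:excess} gives $E(t_0)\leq Ct_0^2$. On the other hand, $I(t_0)\sim|t_0|^3/(3\beta^2)$ as $t_0\to-\infty$. So $E/I$ tends to $0$ at $-\infty$.

By \eqref{eq:mono} and $E\geq0$, it follows that $E\equiv0$, and hence $Z\equiv0$. This means that $\av{|\partial_tw|^2}=0$ and $\av{G(w)}=0$ for every $t$. The first identity gives $\av{|w(t)-w(0)|^2}=0$. The second gives $\av{|w|^2}=1$ by \eqref{eq:G}, and then $\av{|w|^4}=\beta$.
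\end{proof}

\subsection{Proof of Theorem~\ref{thm:layer}}
We argue along an arbitrary sequence $\kappa\to\infty$, and we let $x_0$ and $t$ depend on $\kappa$ within the given sets. We may assume that the sign $\pm$ of $c(x_0)$ is fixed. Choose $\Rot$ with $\Rot e_3=\nb(x_0)$, and put
$$M=\delta=(|c(x_0)|/\kappa)^{1/3}\,,\qquad\text{so that}\qquad\boldsymbol\xi=\pm(\kappa\delta)^{-1}\Rot e_3\,.$$
Let $x_\kappa\in B(x_0,\ell)$ be arbitrary. Since $\ell=o(\delta^2)$, conditions \eqref{eq:H1} and \eqref{eq:H2} hold at $(x_\kappa,\Rot)$, with $\alpha_0=0$, $\alpha_1=\pm1$ and $\tau=1$. As $V$ is Lipschitz, Proposition~\ref{prop:bound} gives the bound required in Proposition~\ref{prop:blow}, with $L(s)^2=C_0(1+|s|)$ and $C_0$ independent of the points $x_\kappa$. Moreover,
$$|u_\kappa(y,\pm t)|=\Psi_t\big(x_\kappa+\Rot(y,0)/\kappa\big)\,.$$
Every limit of $u_\kappa(y,\pm t)$ belongs to the class of Theorem~\ref{thm:Liou}, and it is minimal if the solutions are minimizers.

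For minimizers, let $\Phi$ be one of the functions
$$\Psi_t^2-h(t)^2\,,\qquad\Psi_t^4-\beta h(t)^4\,,\qquad\Big|\frac{\Psi_t}{h(t)}-\frac{\Psi_0}{h(0)}\Big|^2\,,$$
and let $\Phi_R(x)=\fint_{D_R}\Phi(x+\Rot(y,0)/\kappa)\,dy$. Since the points $x_\kappa$ were arbitrary, Theorem~\ref{thm:Liou}(2) gives
$$\lim_{R\to\infty}\,\limsup_{\kappa\to\infty}\,\sup_{B(x_0,\ell)}|\Phi_R|=0\,.$$
By Proposition~\ref{prop:bound}, $\Phi$ is bounded on $B(x_0,2\ell)$. So the means of $\Phi$ and $\Phi_R$ over $B(x_0,\ell)$ differ by $\mathcal O(R/(\kappa\ell))$, which tends to zero for fixed $R$. This proves \eqref{eq:profile} and \eqref{eq:product}. For arbitrary solutions, the same argument with Theorem~\ref{thm:Liou}(1) bounds the mean of the first function $\Phi$ from above, which proves Item (1).\qed

\section{The matching regions: Proof of Theorem~\ref{thm:match}}\label{sec:match}

\subsection*{Step 1. The superconducting side}
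Put $M=\delta=|V(x_\kappa)|^{1/2}$, and choose $\Rot$ with $\Rot e_3=\nb(x_\kappa)$. We have $\kappa^{-2/3}=o(\delta^2)$ and $(\kappa\delta)^{-1}=o(\kappa^{-2/3})$. By Proposition~\ref{prop:bound}, $|\psi|\leq C\delta$ on $B(x_\kappa,2\kappa^{-2/3})$. So Proposition~\ref{prop:blow} applies at arbitrary points of $B(x_\kappa,\kappa^{-2/3})$, with a constant $L$. The limits $u$ are minimal solutions for $W=-1$.

We use \eqref{eq:split} with $h=\beta^{-1/2}$ and $w=u/h$. On $[-T,T]$, we compare $w$ with the map that equals $w_\triangle$ on $[-T+1,T-1]$ and is affine on the two remaining intervals. By \eqref{eq:compare},
$$\limsup_{R\to\infty}\,\sup_u\int_{-T}^T\av{G(w)}_R\,dt\leq C\,,$$
with $C$ independent of $T\geq2$. Using \eqref{eq:G}, and then the definition of $G$, we obtain
$$\limsup_{R\to\infty}\,\sup_u\Big|\fint_{-T}^T\av{|u|^k}_R\,dt-\frac1\beta\Big|\leq CT^{-1/2}\qquad\text{for }k=2,4\,.$$
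In the original variables, the cylinder $D_R\times(-T,T)$ has diameter $o(\kappa^{-2/3})$. We average $\delta^{-k}|\psi|^k$ over the translates of this cylinder with center in $B(x_\kappa,\kappa^{-2/3})$, as in the proof of Theorem~\ref{thm:layer}. Letting $\kappa$, $R$ and $T$ tend to infinity, in this order, we obtain Item (1).

\subsection*{Step 2. The normal side}
Put $\sigma=t|\boldsymbol\xi|$ and $\lambda=\kappa\sigma^{3/2}=|c(x_0)|^{-1/2}t^{3/2}$. Then $\sigma\to0$ and $\lambda\to\infty$. Along an arbitrary sequence, let $U$ be the upper relaxed limit of
$$U_\kappa(X)=\lambda^{-1}\log\big(\sigma^{-1/2}|\psi(x_0+\sigma X)|\big)\,,$$
and write $V_0(X)=\nabla V(x_0)\cdot X$. Proposition~\ref{prop:bound} gives $U\leq0$. By Item (1) and semicontinuity, $U=0$ on $\{V_0\leq0\}$.

Suppose that $\varphi$ touches $U$ at $X$, and let $p=\nb(x_0)\cdot\nabla\varphi(X)$. If $V_0(X)<0$, then $p=0$. If $V_0(X)\geq0$, take $X_\kappa$ as in \eqref{eq:touch}, and put
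$$x_\kappa=x_0+\sigma X_\kappa\,,\qquad\Rot e_3=\nb(x_0)\,,\qquad\delta=\sigma^{1/2}\,,\qquad M=|\psi(x_\kappa)|\,.$$
By Proposition~\ref{prop:bound}, $M=o(\delta)$. So \eqref{eq:H1} and \eqref{eq:H2} hold with $\alpha_0=V_0(X)$ and $\alpha_1=\tau=0$. The point $(y,s)$ of $\mathcal C_T$ corresponds to $X_\kappa+\lambda^{-1}\Rot(\delta y,s)$. Hence \eqref{eq:touch} gives the bound required in Proposition~\ref{prop:blow}, with $L(s)=Ce^{ps}$. The limit satisfies
$$\partial_s^2u=V_0(X)u\,,\qquad|u|\leq Ce^{ps}\,,\qquad|u(0,0)|=1\,,$$
which forces $p^2=V_0(X)$.

We can now apply Lemma~\ref{lem:line} in $\R^3$, with the constant field $\nb(x_0)$ and $\omega=\sqrt{(V_0)_+}$. From a point of $\{V_0>0\}$, one half-line reaches the plane $\{V_0=0\}$ and the other has infinite action. The two parts of the lemma give
$$U(X)=-\frac2{3|c(x_0)|}\,(V_0(X))_+^{3/2}\,.$$
This function is continuous and does not depend on the sequence. Therefore $\sup_BU_\kappa\to\sup_BU$ for every ball $B$. We take $B$ of radius $r$, centered at $\boldsymbol\xi/|\boldsymbol\xi|$, where $\lambda U=-\frac23t^{3/2}$. The normalizations of $\Psi_t$ and of $\sigma^{-1/2}|\psi|$ differ by the factor $(t/|c(x_0)|)^{1/2}$, whose logarithm is $o(\lambda)$. Letting $r\to0$, we obtain Item (2).\qed

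\end{document}
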